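\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.1cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\inv}[1]{\frac{1}{#1}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\alg}{\textrm{ProbeCut}}

\begin{document}

\title{Approximate Polytope Membership by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a convex polytope in $\RE^d$, where $d$ is fixed. An $\eps$-approximate membership query must accept the points of $K$ and reject the points farther than $\eps \cdot \diam(K)$ from $K$. Arya, da~Fonseca, and Mount established a space-time trade-off for this problem by an analysis based on the Mahler volume. They later achieved query time $O(\log \inv{\eps})$ with space $O\big(1/\eps^{(d-1)/2}\big)$. That result and its subsequent simplifications depend on coverings by Macbeath regions.

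We give a short, elementary proof of these stronger bounds, and hence of the entire trade-off. The data structure is a table holding the nearest point of $K$ for each point of a grid on the surface of an enclosing cube. A query runs the ellipsoid method to look for a direction that separates the query point from $K$. A single inequality shows that one table lookup per round either proves that the query point is outside $K$ or supplies the next cut.
\end{abstract}

\section{Introduction} \label{sec:intro}

One of the most basic questions to ask of a convex polytope $K$ in $\RE^d$ is whether it contains a given point. We study the approximate form of this question, in a fixed dimension $d \ge 2$. Given $K$ and $0 < \eps \le 1$, we wish to build a data structure for \emph{$\eps$-approximate polytope membership queries}. For a query point $q$, the answer must be ``inside'' if $q \in K$, and it must be ``outside'' if the distance from $q$ to $K$ exceeds $\eps \cdot \diam(K)$. For all other points both answers are allowed.

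Two classical constructions give immediate solutions. Dudley~\cite{Dud74} approximates $K$ by $O\big(1/\eps^{(d-1)/2}\big)$ halfspaces, which is the best possible number in the worst case, and a query can test them all. The grid of Bentley, Faust, and Preparata~\cite{BFP82} gives constant query time, but its size is $O(1/\eps^{d-1})$. The main theorem of Arya, da~Fonseca, and Mount~\cite{AFM18} is the following trade-off, where $\lg$ is the base-2 logarithm.

\begin{theorem}[\cite{AFM18}] \label{thm:trade-off}
Let $K$ be a convex polytope in $\RE^d$, let $0 < \eps \le 1$, and let $\alpha \ge 4$ be a real constant. Then $\eps$-approximate membership queries for $K$ can be answered with
\[
  \textrm{Query time:~} O\left( ({\textstyle\log \inv{\eps}}) / \eps^{\frac{d-1}{\alpha}} \right)
  \qquad
  \textrm{Space:~} O\left( 1/\eps^{(d-1)\left(1 - \frac{2\floor{\lg \alpha} - 2}{\alpha}\right)} \right),
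\]
where the hidden constants depend on $d$ and $\alpha$ alone.
\end{theorem}

Their data structure is a quadtree. Its analysis combines a lower bound on the product of the areas of a dual cap and its Voronoi patch (derived from the Mahler volume), the theory of $\eps$-nets, and an induction on $\floor{\lg \alpha}$. The same authors then showed that no trade-off is necessary~\cite{AFM17}.

\begin{theorem}[\cite{AFM17}] \label{thm:main}
Let $K$ be a convex polytope in $\RE^d$, and let $0 < \eps \le 1$. Then $\eps$-approximate membership queries for $K$ can be answered with
\[
  \textrm{Query time:~} O\left( {\textstyle\log \inv{\eps}} \right)
  \qquad
  \textrm{Space:~} O\left( 1/\eps^{\frac{d-1}{2}} \right),
\]
where the hidden constants depend on $d$ alone.
\end{theorem}

The proof in~\cite{AFM17} builds a hierarchy of ellipsoids that approximate Macbeath regions of $K$. Abdelkader and Mount have simplified it twice. In~\cite{AbM18} they recast the hierarchy in terms of Delone sets, whose size is bounded through an economical cap covering. In~\cite{AbM24} they replace the hierarchy by a walk through a single cover. The latter is the simplest earlier proof that we know. It uses John's theorem, the expansion-containment property of Macbeath regions, and a comparison between these regions and balls of the Hilbert metric. Its space bound is deduced from a deep theorem on the volume growth of Hilbert geometries (see Tholozan~\cite{Tho17}).

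\medskip

In this paper we prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:trade-off}, without any of these tools. We show that Dudley's halfspaces, stored in an array, already form an adequate data structure: a query needs to test only $O(\log \inv{\eps})$ of them, chosen adaptively. The space bound amounts to counting grid points, and $K$ need not be fat. The one fact we need about convex sets is the obtuse-angle property of nearest points. In particular, we do not assume Dudley's theorem.

The ingredients are classical. Projecting a $\sqrt{\eps}$-dense sample of an enclosing surface onto $K$ is the construction of Dudley~\cite{Dud74} and of Bronshteyn and Ivanov~\cite{BrI76} (see~\cite{HaJ19} for an exposition), and Chan~\cite{Cha06} used a grid as the sample when computing coresets. The ellipsoid method is due to Yudin and Nemirovski and to Shor. Using it to search for a separating direction, with the help of an oracle for extreme points, is a standard technique of Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS88}. Closest to our approach, Arya, da~Fonseca, and Mount~\cite{AFM18b} answer a membership query by a convex minimization over directions. Their oracle for approximately extreme points, however, is itself a hierarchy of Macbeath regions.

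Our contribution is the observation that a single table lookup can take the place of this oracle. To dismiss a direction $w$, we do not need a point of $K$ that is extreme in this direction. Any point of $K$ that reaches almost as far as $q$ will do. We find one by shooting a ray \emph{from the query point} in direction $w$ and reading the table entry where the ray meets the enclosing surface. Either the associated halfspace excludes $q$, or the stored point is the one we want (Lemma~\ref{lem:probe}).

Section~\ref{sec:prelim} proves the two standard facts that we use. Section~\ref{sec:ds} describes the table and the query algorithm, and Section~\ref{sec:ub} proves both theorems. Section~\ref{sec:preproc}, which is not needed for the theorems, bounds the construction time.

\section{Preliminaries} \label{sec:prelim}

We write $\ang{u,v}$ for the inner product, $\|v\|$ for the Euclidean norm, and $B$ for the closed unit ball centered at the origin. In asymptotic bounds, $\log \inv{\eps}$ is understood to be at least $1$. As in~\cite{AFM18}, a real number occupies one unit of space, arithmetic operations take unit time, and integer division is available for locating a point in a grid. We will see that Theorem~\ref{thm:trade-off} follows even without integer division.

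\subsection{Normalization and Nearest Points} \label{sec:prelim-nearest}

Translate and uniformly scale space so that $K$ contains the origin and has unit diameter. We store this map and apply it to each query point. Through the end of Section~\ref{sec:ub} we may therefore assume that $K \subseteq B$ and that the allowed error is the absolute distance $\eps$. Beyond this we use only that $K$ is nonempty, closed, and convex.

For $y \in \RE^d$, let $\pi(y)$ be the point of $K$ nearest to $y$. Then
\begin{equation} \label{eq:obtuse}
  \ang{y - \pi(y),\, x - \pi(y)} ~\le~ 0 \qquad \text{for all $x \in K$.}
\end{equation}
Indeed, the segment from $\pi(y)$ to $x$ lies in $K$, and if the inner product were positive, a short step along this segment would bring us closer to $y$.

\subsection{Cutting an Ellipsoid} \label{sec:prelim-cut}

An \emph{ellipsoid} is a set $E = T^{-1}(B)$, where $T$ is an invertible affine map. We represent $E$ by $T$. Its \emph{center} is $T^{-1}(0)$. The next lemma is the usual step of the ellipsoid method~\cite[Chapter~3]{GLS88}. Since $d$ is fixed, we can accept a weaker constant in exchange for a short proof that involves no square roots.

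\begin{lemma} \label{lem:cut}
Given an ellipsoid $E$ with center $w$ and a vector $a \ne 0$, in $O(1)$ time we can compute an ellipsoid $\cut(E,a)$ that contains $\{x \in E : \ang{a,x} \ge \ang{a,w}\}$ and has volume at most $e^{-1/(16 d^3)} \cdot \vol(E)$.
\end{lemma}

\begin{proof}
Affine maps preserve halfspaces and ratios of volumes, so after applying $T$ we may assume that $E = B$ and $w = 0$. Scale $a$ so that the absolute values of its coordinates sum to $1$, which gives $1/d \le \|a\|^2 \le 1$. Let $\lambda = 1/(4d^2)$, and consider the affine map
\[
  F(x) ~=~ \frac{x - \lambda \big(1 - \ang{a,x}\big) a}{1 + \lambda^2}.
\]
If $x \in B$ and $s = \ang{a,x} \ge 0$, then $s \le 1$, and the squared length of the numerator is
\[
  \|x\|^2 - 2 \lambda s (1-s) + \lambda^2 (1-s)^2 \|a\|^2 ~\le~ 1 + \lambda^2 .
\]
Hence $F(x) \in B$. Since $e^{t/2} \le 1 + t \le e^t$ for $0 \le t \le 1$, the linear part of $F$ has determinant
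\[
  \frac{1 + \lambda \|a\|^2}{(1 + \lambda^2)^d}
    ~\ge~ \exp\left( \frac{\lambda}{2d} - d \lambda^2 \right)
    ~=~ \exp\left( \inv{16 d^3} \right).
\]
Thus $F^{-1}(B)$ is the required ellipsoid.
\end{proof}

\section{The Data Structure and Query Algorithm} \label{sec:ds}

Let $S$ be the boundary of the cube $[-2,2]^d$, let $m = \big\lceil \sqrt{d/\eps}\, \big\rceil$, and let $G$ be the set of points of $S$ whose coordinates are all multiples of $1/m$. The data structure is a table that stores $\pi(g)$ for each $g \in G$. It is laid out as one array of $(4m+1)^{d-1}$ entries for each of the $2d$ facets of the cube.

The table is accessed as follows. Given $q \in B$ and a nonzero $w \in B$, let $z = q + t w$, with $t > 0$, be the point where the ray from $q$ in direction $w$ meets $S$. Round each coordinate of $z$ down to a multiple of $1/m$, and call the result $g(q,w)$. Coordinates equal to $\pm 2$ are unchanged, so $g(q,w) \in G$. Moreover,
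\begin{equation} \label{eq:round}
  \|z - g(q,w)\| ~\le~ \sqrt{d}/m ~\le~ \sqrt{\eps}.
\end{equation}
For $w = 0$, let $g(q,w)$ be any fixed point of $G$. In either case, $g(q,w)$ and its table entry are found in $O(1)$ time.

The query algorithm maintains an ellipsoid $E$ of vectors that remain candidates for separating $q$ from $K$. Let $N = 1 + \ceil{16 d^4 \ln (8/\eps)}$.

\medskip
\noindent $\alg(q)$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(1)] If $q \notin B$, return ``outside.'' Otherwise, set $E \gets B$.
\item[(2)] Perform $N$ rounds of the following, where $w$ denotes the center of the current ellipsoid $E$.
  \begin{enumerate}
  \item[(a)] If $w \notin B$, set $E \gets \cut(E,-w)$ and end the round.
  \item[(b)] Let $g = g(q,w)$, and look up $p = \pi(g)$.
  \item[(c)] If $\ang{g - p,\, q - p} > 0$, return ``outside.'' If $q = p$, return ``inside.''
  \item[(d)] Set $E \gets \cut(E,\, q - p)$.
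  \end{enumerate}
\item[(3)] Return ``inside.''
\end{enumerate}

The first test in Step~(2c) asks whether $q$ violates the supporting halfspace that Dudley's construction associates with $g$.

\section{Upper Bound} \label{sec:ub}

The analysis consists of two opposing estimates of the same inner product. The first states that a point far from $K$ is separated from it, with some margin, by a whole ball of vectors.

\begin{lemma} \label{lem:ball}
If $q \in B$ is at distance greater than $\eps$ from $K$, then there is a ball $W \subseteq B$ of radius $\eps/8$ such that $\ang{x,\, q - p} > \eps/4$ for all $x \in W$ and all $p \in K$.
\end{lemma}

\begin{proof}
Let $u$ be the unit vector in the direction of $q - \pi(q)$, and let $W$ be the ball of radius $\eps/8$ centered at $u/2$. Clearly $W \subseteq B$. For $p \in K$, Eq.~\eqref{eq:obtuse} gives
\[
  \ang{u,\, q - p} ~=~ \|q - \pi(q)\| - \ang{u,\, p - \pi(q)} ~>~ \eps.
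\]
Since $\|q - p\| \le 2$, every $x \in W$ satisfies $\ang{x,\, q - p} > \eps/2 - 2 (\eps/8) = \eps/4$.
\end{proof}

The second estimate is the key to the proof. It states that if $q$ passes the halfspace test, then the point read from the table shows that the current vector $w$ lacks this margin.

\begin{lemma}[Probe Lemma] \label{lem:probe}
Let $q, w \in B$, let $g = g(q,w)$, and let $p = \pi(g)$. If $\ang{g - p,\, q - p} \le 0$, then $\ang{w,\, q - p} \le \eps/4$.
\end{lemma}

\begin{proof}
This is trivial for $w = 0$. Otherwise, let $z = q + t w \in S$ be the point that was rounded to $g$. We have $2 \le \|z\| \le 1 + t$, and so $t \ge 1$. Let $r = \|q - p\|$. Writing $t w = (z - g) + (g - p) - (q - p)$ and applying Eq.~\eqref{eq:round} and the hypothesis, we obtain
\[
  t \, \ang{w,\, q - p}
    ~=~ \ang{z - g,\, q - p} + \ang{g - p,\, q - p} - r^2
    ~\le~ \sqrt{\eps}\, r - r^2
    ~\le~ \frac{\eps}{4}.
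\]
Dividing by $t \ge 1$ completes the proof.
\end{proof}

Together, the two estimates imply that no cut removes any part of $W$.

\begin{lemma} \label{lem:correct}
$\alg(q)$ returns ``inside'' if $q \in K$, and it returns ``outside'' if $q$ is at distance greater than $\eps$ from $K$.
\end{lemma}

\begin{proof}
Both calls to $\cut$ are made with nonzero vectors, so the algorithm is well defined. If $q \in K$, then $q \in B$, and $\ang{g - p,\, q - p} \le 0$ in every execution of Step~(2c) by Eq.~\eqref{eq:obtuse}. The answer is therefore ``inside.''

Now let $q$ be at distance greater than $\eps$ from $K$, and suppose that the answer is ``inside.'' Then $q \in B$. Also, $q$ differs from every table entry, so all $N$ rounds are completed. Let $W$ be the ball of Lemma~\ref{lem:ball}. We claim that $W \subseteq E$ throughout. This holds initially, since $W \subseteq B$. Consider any $x \in W$. When a cut is made in Step~(2a), we have $\|w\| > 1$, and hence
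\[
  \ang{-w,\, x} ~\ge~ -\|w\| ~>~ \ang{-w,\, w}.
\]
When a cut is made in Step~(2d), Lemmas~\ref{lem:ball} and~\ref{lem:probe} give
\[
  \ang{q - p,\, x} ~>~ \eps/4 ~\ge~ \ang{q - p,\, w}.
\]
In both cases $x$ remains in $E$ by Lemma~\ref{lem:cut}, which proves the claim. Each round makes one cut, so at the end
\[
  \vol(E) ~\le~ e^{-N/(16 d^3)} \cdot \vol(B) ~<~ (\eps/8)^d \cdot \vol(B) ~=~ \vol(W).
\]
This contradicts $W \subseteq E$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. The answers are correct by Lemma~\ref{lem:correct}. The table holds $2d (4m+1)^{d-1} = O\big(1/\eps^{(d-1)/2}\big)$ points, and a query performs at most $N = O(\log \inv{\eps})$ rounds, each in constant time.

To obtain Theorem~\ref{thm:trade-off}, we use this same structure for every $\alpha \ge 4$. Its query time is clearly within the stated bound. For the space, let $k = \floor{\lg \alpha} \ge 2$. Then $\alpha \ge 2^k \ge 4(k-1)$, and so
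\[
  1 - \frac{2k - 2}{\alpha} ~\ge~ \inv{2},
\]
as required. The slightly smaller exponent derived in~\cite[Section~6]{AFM18} is covered as well, because $1 - 2\big(\frac{k-2}{\alpha} + \inv{2^k}\big) \ge 1 - \frac{2(k-1)}{2^k} \ge \inv{2}$.

Finally, suppose that integer division is not available. Each coordinate can then be rounded by binary search among its $4m+1$ possible values, and the query time becomes $O(\log^2 \inv{\eps})$. Since $\log \inv{\eps} = O\big(1/\eps^{(d-1)/\alpha}\big)$ for constant $\alpha$, Theorem~\ref{thm:trade-off} holds in this model too.

\section{Preprocessing} \label{sec:preproc}

Theorems~\ref{thm:trade-off} and~\ref{thm:main} make no claim about construction time. In~\cite{AFM18} it is shown that $O\big(n + 1/\eps^{O(d)}\big)$ time suffices for a polytope given by $n$ halfspaces, at the price of an extra factor of $O(\log \inv{\eps})$ in both space and query time. The table can be built without this loss. We use three published results, each for fixed $d$.

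\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] A linear function, or the squared distance to a given point, can be minimized over the intersection of $n$ halfspaces in $O(n)$ time~\cite{Meg84,ChM96}.

\item[(ii)] For a full-dimensional polytope $K$ given by $n$ halfspaces, an affine map $T$ such that $B \subseteq T(K) \subseteq d B$ can be found in $O(n)$ time. This follows by computing the largest inscribed ellipsoid~\cite{ChM96} and applying John's theorem~\cite{Bal97}.

\item[(iii)] Given a set $A$ of $n$ points and $0 < \delta < 1$, in $O(n + 1/\delta^{d-1})$ time we can find a subset $A'$ of size $O\big(1/\delta^{(d-1)/2}\big)$ whose width in each direction is at least $1 - \delta$ times that of $A$~\cite{Cha06}.
\end{enumerate}

\begin{lemma} \label{lem:preproc}
If $K$ is a full-dimensional polytope given as the intersection of $n$ halfspaces, then a data structure satisfying Theorem~\ref{thm:main} can be built in $O(n + 1/\eps^{d-1})$ time.
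\end{lemma}

\begin{proof}
We first give a direct construction. By~(i), compute a point of $K$ and the axis-aligned bounding box of $K$. Move this point to the origin, and scale so that the box has unit diameter. Now $K \subseteq B$ and $\diam(K) \ge 1/\sqrt{d}$, so it suffices to build the table for absolute error $\eps/\sqrt{d}$. Computing each entry by~(i) takes $O\big(n/\eps^{(d-1)/2}\big)$ time in total.

To speed this up, we follow~\cite{AFM18} and first discard most of the halfspaces by means of a coreset of the polar. In the coordinates given by~(ii), we can write $K = \{x : \ang{a,x} \le 1 \text{ for all } a \in A\}$ for a set $A \subseteq B$ of $n$ points. Apply~(iii) with $\delta = \eps/(6d)$, and let $K' \supseteq K$ be defined in the same way by $A'$. Consider a nonzero $x \in K'$, and let $\gamma = \max_{a \in A} \ang{a,x}$, which is positive because $K$ is bounded. Then $x \in \gamma K$, and so $\|x\| \le d \gamma$. Since $A$ has width at most $2$ in every direction,
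\[
  1 ~\ge~ \max_{a \in A'} \ang{a,x} ~\ge~ \gamma - 2 \delta \|x\| ~\ge~ (1 - \eps/3) \gamma ,
\]
which implies that $\gamma \le 1 + \eps/2$.

Thus $K'$ lies within the copy of $K$ scaled by $1 + \eps/2$ about a point of $K$. This statement is affinely invariant, so it also holds in the original coordinates. There, each point of $K'$ is within distance $(\eps/2) \cdot \diam(K)$ of $K$, and $\diam(K') \le \frac{3}{2} \diam(K)$. It follows that an $(\eps/3)$-approximate membership structure for $K'$ is an $\eps$-approximate one for $K$. As $K'$ is given by $O\big(1/\eps^{(d-1)/2}\big)$ halfspaces, the direct construction builds this structure in $O(1/\eps^{d-1})$ time.
\end{proof}

\section{Concluding Remarks}

We have shown that Dudley's approximation can be searched in logarithmic time with no auxiliary structure. The solutions in~\cite{AFM17,AbM18,AbM24} adapt to the shape of $K$ by storing ellipsoids, and much of their analysis goes into bounding how many there are and how they overlap. Here the ellipsoids are generated during the query and then discarded, so only grid points have to be counted.

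The earlier structures have further properties that we have not addressed. Our argument does not analyze the particular quadtree of~\cite{AFM18}, nor does it yield that paper's nearest neighbor structure in the AVD model. The cover of~\cite{AbM24} supports finger searching, and the structures based on Macbeath regions attain query time $O(\log \inv{\eps})$ without integer division. It would be interesting to know whether a search over Dudley's halfspaces can achieve these last two properties as well.

\end{document}
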